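\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}

\title{Source identity and hidden spectral symmetry\\ for the Inozemtsev model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruijsenaars found that the spectrum of the Heun operator has an $S_4$ symmetry that is not visible in the potential. We prove this symmetry for the Inozemtsev Hamiltonian with any number of particles and any pair coupling $\lambda>0$. We also prove the converse: two Inozemtsev Hamiltonians not related by it are isospectral for at most countably many values of the elliptic modulus. The symmetry comes from a heat-type identity in which the particle number and three combinations of the couplings can be permuted. This identity gives kernel functions that need no balancing condition. Applications include commuting Hilbert--Schmidt operators, many-particle Darboux transformations, and an extension of the symmetry to all higher Hamiltonians.

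\medskip\noindent MSC-class: 81Q10, 81R12, 33E10, 33C67
\end{abstract}

\section{Introduction}

Different potentials can have the same spectrum, and for integrable systems this often reveals a symmetry of the underlying special functions. We study this question for the Inozemtsev Hamiltonian \cite{I,O},
\begin{equation}\label{H}
\begin{split}
H_N(g,\lambda)={}&\sum_{j=1}^N\Bigl(-\frac{\partial^2}{\partial x_j^2}+\sum_{\nu=0}^3g_\nu(g_\nu-1)\wp(x_j+\omega_\nu)\Bigr)\\
&+2\lambda(\lambda-1)\sum_{j<k}\{\wp(x_j-x_k)+\wp(x_j+x_k)\},
\end{split}
\end{equation}
with $0<x_j<\omega_1$. Here $\wp$ has periods $2\omega_1>0$ and $2\omega_3\in{\rm i}\mathbb R_{>0}$, and $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$. We write $|g|=g_0+g_1+g_2+g_3$ and
\begin{equation}\label{a}
\sigma=g_0+g_1,\qquad a=(a_1,a_2,a_3)=(g_0-g_1,\ g_2+g_3-1,\ g_2-g_3).
\end{equation}
The group $\cW\cong S_4$ of permutations and even sign changes of $(a_1,a_2,a_3)$ acts on the couplings, with $\sigma$ fixed. A subgroup of order eight consists of evident symmetries of \eqref{H}. The other elements change the potential. An example is $a_1\leftrightarrow a_3$, that is,
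\begin{equation}\label{hat}
g\mapsto\hat g,\qquad \hat g_\nu=\tfrac12|g|-g_{3-\nu}.
\end{equation}

For $N=1$, \eqref{H} is the Heun operator, and Ruijsenaars \cite{R3} proved that its spectrum is $S_4$-invariant in a suitable range of couplings. His proof uses a Hilbert--Schmidt operator whose kernel is a product of theta functions. For $N>1$ the corresponding product is a kernel function only under the balancing condition $|g|=2\lambda$ \cite{R1,LT}. Off this hyperplane the method gives nothing, and to our knowledge the many-particle problem has remained open. A symmetry of this kind is also suggested by gauge theory: the classical model is the Seiberg--Witten system of a $USp(2N)$ theory with flavor symmetry $SO(8)$ \cite{ACL}.

In this paper we prove the $\cW$-invariance for all $N$ and all $\lambda>0$, and we show that there is no further symmetry (Theorem~\ref{thm:spec}). The invariance extends to the higher Hamiltonians (Proposition~\ref{prop:higher}).

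Our main identity resembles the source identity of Langmann and Takemura \cite{LT}. The latter contains the kernel identities for all particle numbers $N$ and $M$ at once, because these numbers enter its heat term only through a total mass. Here we expand in Jack polynomials and use a kernel identity to show that the total mass $u_1=\lambda N$ enters the Hamiltonian in the same way as three combinations $u_2,u_3,u_4$ of the couplings. Permutations of these four numbers then produce heat-type identities (Theorem~\ref{thm:source}). The stationary kernel of \cite{LT} belongs to the permutation $(13)(24)$, and its balancing condition only says that $u_3/\lambda$ is the particle number $M$. The transposition $(24)$ requires no condition, and it gives \eqref{hat}.

Several ingredients are known. The polynomial form of \eqref{H} appears in \cite{GGR,T1}. Jack expansions of kernel functions are used in \cite{HL}. Our kernels are hypergeometric series in two sets of variables, and the commutator method for such series can be found in \cite{M2,BF}. The passage from a kernel function to isospectrality follows \cite{R3}. Our Darboux transformations generalize the one-variable ones reviewed in \cite{T2}, and in the trigonometric limit they are shift operators in the sense of Opdam \cite{Op}. For algebras of elliptic difference operators, Rains \cite{Ra} constructed a Fourier transformation realizing an extra reflection of the parameters. It should be a relativistic counterpart of our operator $J$, but we do not use it.

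We leave two questions open. Our converse does not exclude accidental isospectrality at countably many moduli. We also do not treat the many-particle version of the relativistic $E_8$ symmetry in \cite{R4}.

\section{Main result}

By rescaling $x$ we may assume $\wp(\omega_1)-\wp(\omega_3)=1$. The lattice is then determined by $t=\wp(\omega_2)-\wp(\omega_3)\in(0,1)$. The function $z=\sn^2x$, with modulus $\sqrt t$, maps $[0,\omega_1]$ onto $[0,1]$ and satisfies $(dz/dx)^2=4F(z)$, where $F(z)=z(1-z)(1-tz)$. Put
\begin{equation}\label{u}
n=\lambda(N-1),\quad v=\sigma+1+2n,\quad u_1=\lambda N,\quad u_{i+1}=\tfrac12(v+a_i)\quad(i=1,2,3).
\end{equation}
In particular $u_2=g_0+\frac12+n$ and $u_3=\frac12|g|+n$. With $z_j=\sn^2x_j$, let
\[
\Psi=\prod_jz_j^{g_0/2}(1-z_j)^{g_1/2}(1-tz_j)^{g_2/2}\prod_{j<k}|z_j-z_k|^\lambda,\qquad
\rho=\Psi^2\prod_jF(z_j)^{-1/2}.
\]
Write $\partial_j=\partial/\partial z_j$ and $p_r=\sum_jz_j^r$. The computation in Appendix~\ref{appB} gives
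\begin{equation}\label{L}
\Psi^{-1}H_N\Psi=C-4L,\qquad L=\frac1\rho\sum_j\partial_j\,F(z_j)\rho\,\partial_j+tu_3u_4p_1,
\end{equation}
where
\begin{equation}\label{C}
\begin{gathered}
C=N\Bigl\{(\sigma+n)^2+\frac t4(v+a_1+a_2+a_3)^2+\frac{1+t}3(n^2+2n-G)\Bigr\},\\
G=\sum_\nu g_\nu(g_\nu-1)=\tfrac12\bigl((\sigma-1)^2+\|a\|^2\bigr)-1,\qquad \|a\|^2=a_1^2+a_2^2+a_3^2.
\end{gathered}
\end{equation}

We always assume $\lambda>0$. We call $g\in\mathbb R^4$ \emph{admissible} if $g_0,g_1>-\frac12$, or equivalently $|a_1|<\sigma+1$. This is the condition for $\Psi$ to be square integrable. Let $\cS$ be the space of symmetric functions of $z$ that are holomorphic near $[0,1]^N$. The operator $L$ preserves $\cS$. For admissible $g$, integration by parts shows that $-L$ is symmetric and bounded below on $\cS\subset L^2([0,1]^N,\rho\,dz)$. The boundary terms vanish because $F(z_j)\rho$ vanishes at $z_j=0,1$ and at $z_j=z_k$.

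We define $H_N(g,\lambda)$ as the Friedrichs extension of \eqref{H} from $\Psi\cS$, acting on the symmetric functions in $L^2((0,\omega_1)^N)$. We also write $L$ for the corresponding self-adjoint operator. Its resolvent is compact; see Appendix~\ref{appA2}.

\begin{theorem}[Spectral invariance]\label{thm:spec}
Let $g,g'$ be admissible and $\lambda,\lambda'>0$.
\begin{enumerate}
\item[(a)] If $\sigma'=\sigma$ and $a'\in\cW a$, then $H_N(g,\lambda)$ and $H_N(g',\lambda)$ are unitarily equivalent for every $N\geq1$ and every $t\in(0,1)$.
\item[(b)] If $H_N(g,\lambda)$ and $H_{N'}(g',\lambda')$ are unitarily equivalent for uncountably many $t\in(0,1)$, then $N'=N$, $\sigma'=\sigma$ and $a'\in\cW a$. If $N\geq2$, then also $\lambda'=\lambda$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec4}. Part (a) rests on the following identity. The Jack polynomials $P_\mu,Q_\mu$ and the symbols $(u)_\mu$ are defined in Appendix~\ref{appA1}.

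\begin{theorem}[Source identity]\label{thm:source}
Let $1\le M\le N$ and $g,\tilde g\in\C^4$. Let $u,v,L$ belong to $(N,g,\lambda)$, with variables $z$. Let $\tilde u,\tilde v,\tilde L$ belong to $(M,\tilde g,\lambda)$, with variables $w$. Assume that $\tilde u$ is a permutation of $u=(u_1,\dots,u_4)$ and that $(\tilde u_2)_\mu\ne0$ for $\ell(\mu)\le M$. If $M<N$, assume also that $u_3=\lambda M$. Then
\begin{equation}\label{K}
K(z,w)=\sum_{\ell(\mu)\le M}t^{|\mu|}k_\mu P_\mu(z)Q_\mu(w),\qquad
k_\mu=\frac{(u_3)_\mu(u_4)_\mu}{(\tilde u_1)_\mu(\tilde u_2)_\mu},
\end{equation}
is holomorphic for $t\max_j|z_j|\max_k|w_k|<1$ and satisfies
\begin{equation}\label{source}
\Bigl\{(v-\tilde v)\,t(1-t)\frac{\partial}{\partial t}+L-\tilde L\Bigr\}K=0.
\end{equation}
\end{theorem}

\begin{proof}
We have $(\tilde u_1)_\mu>0$ for $\ell(\mu)\le M$. Each $k_\mu$ is a product of $2M$ ratios of ordinary Pochhammer symbols of equal length, so $k_\mu$ grows at most polynomially in $|\mu|$. The polynomials $P_\mu,Q_\mu$ have non-negative coefficients, and \eqref{Cauchy} gives
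\[
\sum_{|\mu|=d}P_\mu(1,\dots,1)\,Q_\mu(1,\dots,1)=\frac{(\lambda NM)_d}{d!}.
\]
This proves absolute and locally uniform convergence.

Now apply Proposition~\ref{prop:three} term by term. Let $\nu$ arise from $\mu$ by adding a box of content $c$. If $\ell(\nu)\le M$, the coefficients of $P_\nu(z)Q_\mu(w)$ and $P_\mu(z)Q_\nu(w)$ in $(L-\tilde L)K$ are, respectively,
\begin{align*}
&t^{|\nu|}\psi_{\nu/\mu}\bigl[k_\mu(c+u_3)(c+u_4)-k_\nu(c+\tilde u_1)(c+\tilde u_2)\bigr],\\
&t^{|\nu|}\phi_{\nu/\mu}\bigl[k_\nu(c+u_1)(c+u_2)-k_\mu(c+\tilde u_3)(c+\tilde u_4)\bigr].
\end{align*}
The first vanishes by the definition of $k_\mu$. The second then vanishes because $\prod_i(c+u_i)=\prod_i(c+\tilde u_i)$.

If $\ell(\nu)=M+1\le N$, the only term is a multiple of $(c+u_3)P_\nu(z)Q_\mu(w)$. It vanishes because $c=-\lambda M$.

Finally, $v+v^*=\tilde v+\tilde v^*$ by \eqref{vstar}. The diagonal terms therefore add up to
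\[
-(v-\tilde v)(1-t)\sum_\mu|\mu|\,t^{|\mu|}k_\mu P_\mu(z)Q_\mu(w).
\]
This proves \eqref{source}.
\end{proof}

\section{Special cases}

We first locate the known case. Suppose that $|g|=2\lambda(M-N+1)$ and $\tilde g_\nu=\lambda-g_{3-\nu}$. Then $\tilde u=(u_3,u_4,u_1,u_2)$ and $\tilde v=v$, so
\[
K=\prod_{j,k}(1-tz_jw_k)^{-\lambda}.
\]
After restoring the factors $\Psi$ and shifting one set of variables by $\omega_3$, this is the stationary case of \cite[Corollary 3.2]{LT}. The next two kernels need no balancing condition.

\begin{cor}\label{cor1}
For arbitrary $g$, let $\hat L,\hat C$ belong to $(N,\hat g,\lambda)$, with $\hat g$ as in \eqref{hat}. Then $\hat C=C$, and $(L-\hat L)K=0$ for
\begin{equation}\label{K1}
K=\sum_{\ell(\mu)\le N}t^{|\mu|}\frac{(\frac12|g|+n)_\mu}{(\lambda N)_\mu}P_\mu(z)Q_\mu(w).
\end{equation}
\end{cor}

\begin{proof}
The map \eqref{hat} fixes $\sigma$ and exchanges $a_1$ and $a_3$. Hence $\hat v=v$ and $\hat u=(u_1,u_4,u_3,u_2)$, and $\hat C=C$ by \eqref{C}. Apply Theorem~\ref{thm:source}. The factor $(u_4)_\mu$ cancels, and its zeros are covered by continuity.
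\end{proof}

For $N=1$ the series \eqref{K1} equals $(1-tzw)^{-|g|/2}$, which is the kernel of \cite{R3} in algebraic form.

\begin{cor}\label{cor2}
For admissible $g$, the series \eqref{K} with $M=N$ and $\tilde u=u$ is a symmetric kernel function for two copies of $L$.
\end{cor}

\begin{proof}
Take $\tilde g=g$. Admissibility gives $u_2>n$, so $(u_2)_\mu>0$.
\end{proof}

The ratio of the coefficients in these two kernels defines an intertwiner that does not depend on $t$. The Sekiguchi operator $S(u)$ used below is defined in \eqref{Sek}.

\begin{cor}\label{cor3}
Let $g\in\C^4$.
\begin{enumerate}
\item[(a)] Suppose $(u_4)_\mu\neq0$ for $\ell(\mu)\le N$. Define $JP_\mu=j_\mu P_\mu$ with $j_\mu=(u_2)_\mu/(u_4)_\mu$. Then $\hat LJ=JL$.
\item[(b)] Suppose $d=u_2-u_4=\frac12(g_0-g_1-g_2+g_3)$ is a positive integer. Then
\[
\cJ=\prod_j\Bigl(\frac{\cn x_j\dn x_j}{\sn x_j}\Bigr)^d\,\Psi\,S(u_4)S(u_4+1)\cdots S(u_4+d-1)\,\Psi^{-1}
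\]
is a differential operator of order $Nd$, and $H_N(\hat g,\lambda)\cJ=\cJ H_N(g,\lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
Adding a box of content $c$ multiplies $j_\mu$ by $(c+u_2)/(c+u_4)$. Thus (a) follows from Proposition~\ref{prop:three}.

In (b), for generic $u_4$ the product of Sekiguchi operators is a non-zero multiple of $J$, by \eqref{Sek}. It therefore intertwines $L$ and $\hat L$, and by continuity it does so for all $u_4$. A differential operator that kills all symmetric polynomials is zero, so this is an identity of differential operators. Finally, $\hat g=g+d(-1,1,1,-1)$, so the prefactor in $\cJ$ is $\hat\Psi/\Psi$.
\end{proof}

\section{Applications}\label{sec4}

\subsection{Integral transformations}

\begin{prop}\label{prop:HS}
In Theorem~\ref{thm:source}, let $g,\tilde g$ be admissible, let $\tilde v=v$, and assume that all $k_\mu\ne0$. Then
\[
(\cI h)(z)=\int_{[0,1]^M}K(z,w)h(w)\tilde\rho(w)\,dw
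\]
is an injective Hilbert--Schmidt operator on symmetric functions. Every $\cI h$ is holomorphic in the polydisc $|z_j|<1/t$. For each $\epsilon$, the operator $\cI$ maps $\ker(\tilde L-\epsilon)$ into $\ker(L-\epsilon)$, and onto it if $M=N$.
\end{prop}

\begin{proof}
The kernel is bounded on the product of the cubes, and
\begin{equation}\label{Ih}
\cI h=\sum_\mu t^{|\mu|}k_\mu\Bigl(\int Q_\mu h\tilde\rho\,dw\Bigr)P_\mu
\end{equation}
converges in the polydisc. If $\cI h=0$, then $h$ is orthogonal to all symmetric polynomials, so $h=0$.

For $z$ in the polydisc, $K(z,\cdot)$ is holomorphic near $[0,1]^M$ and hence lies in the domain of $\tilde L$. Suppose $\tilde Lh=\epsilon h$. Then \eqref{source} and self-adjointness give
\[
L\cI h=\int(\tilde LK)\,h\,\tilde\rho\,dw=\epsilon\,\cI h.
\]
Since $\cI h\in\cS$, it is an eigenvector of the self-adjoint operator $L$.

If $M=N$, the same argument applies with $z$ and $w$ exchanged. The two eigenspaces then have the same finite dimension.
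\end{proof}

In particular, whenever $(u_3)_\mu(u_4)_\mu$ never vanishes, Corollary~\ref{cor2} gives an injective self-adjoint Hilbert--Schmidt operator that shares an orthonormal eigenbasis with $H_N(g,\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:spec}(a)]
The substitutions $g_3\to1-g_3$ and $g_2\to1-g_2$ change neither \eqref{H} nor $\Psi\cS$. They act on $a$ by $(a_2,a_3)\to(a_3,a_2)$ and $(a_2,a_3)\to(-a_3,-a_2)$.

The reflection $x_j\to\omega_1-x_j$ sends $z_j$ to $(1-z_j)/(1-tz_j)$. It transforms the operator and its domain into those with couplings $(g_1,g_0,g_3,g_2)$, so it acts by $(a_1,a_3)\to(-a_1,-a_3)$.

These three unitary equivalences generate the stabilizer $\cW_0\subset\cW$ of the first coordinate axis.

Now let $a'$ be obtained from $a$ by an element outside $\cW_0$. After applying $\cW_0$ to $a$, we may assume that this element takes the third coordinate to the first, up to sign, and that $a_2\geq0$. Then $|a_3|=|a_1'|<\sigma+1$. Hence $\hat g$ is admissible, and $a'\in\cW_0\hat a$. Moreover $|g|=\sigma+1+a_2>0$. Since all contents are at least $-n$, all coefficients in \eqref{K1} are positive.

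By Corollary~\ref{cor1} and Proposition~\ref{prop:HS}, $H_N(g,\lambda)$ and $H_N(\hat g,\lambda)$ have the same eigenvalues with the same multiplicities. Both have compact resolvent, so they are unitarily equivalent.
\end{proof}

For example, for $\ell>0$ the three couplings
\[
(\ell,1,1,1),\qquad \tfrac12(\ell+2,\ell,\ell,\ell),\qquad \tfrac12(\ell+1,\ell+1,\ell+1,\ell-1)
\]
give the same spectrum, for all $N$ and $\lambda$. The first is the elliptic Calogero--Moser model of type $B_N$.

\subsection{The converse}

Write $L=L^0+tL^1$, and let $\langle\cdot\rangle$ be the normalized average with respect to $\rho$ at $t=0$.

\begin{prop}\label{prop:E0}
For admissible $g$, the lowest eigenvalue of $H_N(g,\lambda)$ has the expansion
\begin{equation}\label{E0}
\begin{split}
E_0={}&C|_{t=0}+Nt\Bigl\{\frac{\|a\|^2-v^2}4+\frac{n^2+2n-G}3-\frac{a_1a_2a_3}{2v}\Bigr\}\\
&-\frac{N\gamma\,t^2}{16v^3(v+1)}\prod_{i=1}^3(v^2-a_i^2)+O(t^3),
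\end{split}
\end{equation}
where $\gamma=1$ for $N=1$ and $\gamma=(v-\lambda N)/(v-\lambda)>0$ for $N\geq2$.
\end{prop}

\begin{proof}
On symmetric polynomials, $L^0$ is diagonalizable, its kernel consists of the constants, and its range consists of the polynomials with zero average (Appendix~\ref{appA2}). We can therefore solve
\[
(L-\epsilon_1t-\epsilon_2t^2)(1+tf_1+t^2f_2)=O(t^3)
\]
with polynomials $f_1,f_2$ and $\langle f_1\rangle=0$. The lowest eigenvalue is simple and isolated at $t=0$. Self-adjointness then gives $E_0=C-4\epsilon_1t-4\epsilon_2t^2+O(t^3)$.

From \eqref{LAB} we obtain $L^11=u_3u_4p_1$ and
\[
L^0p_1=Nu_2-vp_1,\qquad \tfrac12L^0p_2=(u_2+n+1)p_1-(v+1-\lambda)p_2-\lambda p_1^2.
\]
Hence
\[
\langle p_1\rangle=\frac{Nu_2}v,\qquad \epsilon_1=\frac{Nu_2u_3u_4}v,\qquad f_1=\frac{u_3u_4}v\,(p_1-\langle p_1\rangle),\qquad \epsilon_2=\langle L^1f_1\rangle.
\]

Next expand $\int(Lf_1)\rho\,dz=\int f_1(L1)\rho\,dz$ to first order in $t$. Use $L^0f_1=-vf_1$ and $g_2-\frac12=u_3+u_4-v$. The result is
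\[
\epsilon_2=(v-u_3)(v-u_4)\langle p_1f_1\rangle=\frac{u_3u_4(v-u_3)(v-u_4)}v\,V,
\]
where $V=\langle p_1^2\rangle-\langle p_1\rangle^2$.

Integration by parts gives $vV=\langle p_1-p_2\rangle$. Combining this with $\langle L^0p_2\rangle=0$, we get
\[
(v+1)(v-\lambda)V=\frac{Nu_2(v-u_1)(v-u_2)}{v^2}.
\]
For $N=1$ the value of $\lambda$ is irrelevant, so we may take $\lambda\ne v$. For $N\ge2$ we have $v>2n\geq\lambda N$, so $\gamma>0$. Substituting \eqref{u} and \eqref{C} gives \eqref{E0}.
\end{proof}

As a check, take $N=2$, $\lambda=1$ and $g=(1,1,1,1)$, which describes two free fermions. Then \eqref{E0} gives $20-10t-\frac{15}8t^2+O(t^3)$, in agreement with $5\pi^2/\omega_1^2$.

\begin{proof}[Proof of Theorem~\ref{thm:spec}(b)]
By Appendix~\ref{appA2}, the eigenvalues of each Hamiltonian are given by countably many real analytic functions of $t\in(-1,1)$. Two different such functions, taken from either family, agree at only countably many points. Choose a $t$ at which the operators are equivalent and no such crossing occurs. It follows that the two families of functions coincide, with multiplicities. In particular, the spectra at $t=0$ coincide, and so do the expansions \eqref{E0}.

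At $t=0$ the eigenvalues are
\[
C+4\sum_{\square\in\mu}(2c(\square)+v),\qquad \ell(\mu)\le N,
\]
and every summand is at least $\sigma+1>0$. The number of eigenvalues below $E$ has order $E^{N/2}$, which determines $N$.

The first excited level belongs to $\mu=(1)$ and lies $4v$ above the ground state. For $N\geq2$ the next level belongs to $\mu=(1,1)$ and lies $8v-8\lambda$ above it. These gaps determine $v$, $n$ and $\sigma$, and they determine $\lambda$ if $N\geq2$.

The three coefficients in \eqref{E0} now determine, in turn, $\|a\|^2$, $a_1a_2a_3$ and $\prod_i(v^2-a_i^2)$. Since $v>0$, they determine all elementary symmetric functions of $a_1^2,a_2^2,a_3^2$. Together with $a_1a_2a_3$, these determine the orbit $\cW a$.
\end{proof}

\subsection{Higher Hamiltonians}

Let $\cC(g)$ be the algebra of differential operators in $x$ with the following properties:
\begin{itemize}
\item they commute with \eqref{H};
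\item their coefficients are elliptic in each variable, with periods $2\omega_1,2\omega_3$;
\item they are invariant under permutations and sign changes of the variables.
\end{itemize}
Oshima \cite{O} constructed mutually commuting elements $H^{(1)},\dots,H^{(N)}$ of $\cC(g)$ whose principal symbols are the elementary symmetric functions of $\xi_1^2,\dots,\xi_N^2$. Their coefficients are polynomial in $(g,\lambda)$, with poles only where $2x_j$ or $x_j\pm x_k$ is a period.

A standard argument shows that $\cC(g)$ is the polynomial ring in these operators. The principal symbol of any element Poisson commutes with $\sum\xi_j^2$, so it is constant along the lines $x+\C\xi$. For generic $\xi$ these lines are dense in the period torus. The symbol is thus an invariant polynomial in $\xi$ alone, and induction on the order applies.

We let $X\in\cC(g)$ act on functions of $z$ as $\Psi^{-1}X\Psi$.

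\begin{prop}\label{prop:higher}
Let $g,\hat g$ be admissible and $|g|>0$. There is an algebra isomorphism $X\mapsto X^\flat$ from $\cC(\hat g)$ to $\cC(g)$ that preserves principal symbols and satisfies $XJ=JX^\flat$. Moreover, $J$ maps each eigenspace of $L$ bijectively onto the corresponding eigenspace of $\hat L$. Thus the two commuting families have the same joint spectrum.
\end{prop}

\begin{proof}
\emph{Step 1: each $H^{(r)}$ preserves symmetric polynomials} (compare \cite{T1}). If $f$ is a symmetric polynomial, then $H^{(r)}f$ is a symmetric rational function of $z$. It can have poles only at $z_j=0,1,1/t$ and $z_j=z_k$, and their orders are bounded independently of $f$.

Near a generic point of such a divisor, let $y$ be $z_j$, $z_j-1$, $z_j-1/t$ or $(z_j-z_k)^2$, respectively. Then $L$ is a unit times $y\partial_y^2+b\partial_y$, plus terms that do not raise the pole order. Here $b=g_\nu+\frac12$ or $b=\lambda+\frac12$.

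If $b\notin\mathbb Z$, every application of $L$ raises the order of a pole. Since $L^mH^{(r)}f=H^{(r)}L^mf$ for all $m$, there can be no pole. Polynomial dependence on $(g,\lambda)$ extends this to all parameters. In particular, the matrix elements of $H^{(r)}$ in the Jack basis are polynomials in $g$.

\emph{Step 2: complex $g$ with $u_2-u_4=d\in\mathbb Z_{>0}$.} The operator $\cJ$ of Corollary~\ref{cor3} has elliptic coefficients. It is invariant under permutations, and each sign change multiplies it by $(-1)^d$. Its formal transpose $\cJ^{\mathsf T}$ intertwines the Hamiltonians in the opposite direction. Hence $\cJ\cJ^{\mathsf T}\in\cC(\hat g)$, and
\[
\Phi(X)=\cJ^{\mathsf T}X\cJ\in\cC(g)\qquad\text{for }X\in\cC(\hat g).
\]
Since $\cC(\hat g)$ is commutative, $\Phi(X)\Phi(Y)=\Phi(1)\Phi(XY)$.

The fraction $X^\flat=\Phi(X)/\Phi(1)$ therefore satisfies $\Phi(1)(X^\flat)^m\in\cC(g)$ for all $m$. Unique factorization gives $X^\flat\in\cC(g)$. Cancelling $\cJ^{\mathsf T}$ gives $X\cJ=\cJ X^\flat$, so $X$ and $X^\flat$ have the same principal symbol.

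\emph{Step 3: interpolation.} Fix $\lambda$, $t$ and $r$. Let $Y_1,\dots,Y_q$ be the monomials in the operators $H^{(i)}(g)$ of order less than $2r$. Consider the Jack matrices of
\[
JY_1,\ \dots,\ JY_q,\qquad H^{(r)}(\hat g)J-JH^{(r)}(g)
\]
as $q+1$ infinite vectors. Their entries are rational in $g$, with denominators $(u_4)_\mu$.

By Step 2, these vectors are linearly dependent at generic points of the infinitely many hyperplanes $u_2-u_4=d$. Hence all their minors of size $q+1$ vanish identically.

If $g$ and $\hat g$ are admissible, all $j_\mu$ are finite and positive, so the first $q$ vectors are independent. The last is then a linear combination of them. This defines $H^{(r)}(\hat g)^\flat$, and hence the isomorphism.

\emph{Step 4: eigenspaces.} By Proposition~\ref{prop:HS}, each eigenfunction $f$ of $L$ has the form \eqref{Ih}. Since $j_\mu$ grows at most polynomially, $Jf$ converges in the same polydisc.

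By Step 1, the operators in both algebras have polynomial coefficients when written in the elementary symmetric functions of $z$. They therefore preserve symmetric holomorphic functions on the polydisc, and the intertwining relations hold term by term on power series. So $J$ maps $\ker(L-\epsilon)$ injectively into $\ker(\hat L-\epsilon)$, compatibly with the two actions. These spaces have equal dimension.
\end{proof}

\appendix
\section{Jack polynomials}

\subsection{Definitions}\label{appA1}

A partition $\mu$ has size $|\mu|$ and length $\ell(\mu)$. The box in row $i$ and column $j$ has content $c(\square)=j-1-\lambda(i-1)$, and we set
\[
(u)_\mu=\prod_{\square\in\mu}(u+c(\square)).
\]
Let $P_\mu$ and its positive multiple $Q_\mu$ be the Jack polynomials with parameter $1/\lambda$. They vanish when $\ell(\mu)$ exceeds the number of variables. Put
\[
A_r=\sum_jz_j^r\partial_j^2+2\lambda\sum_{j\ne k}\frac{z_j^r}{z_j-z_k}\partial_j,\qquad B_r=\sum_jz_j^r\partial_j,\qquad D=\tfrac12A_2-nB_1.
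\]

We use the following facts from \cite[Chapter VI]{M1}. The $P_\mu$ with $\ell(\mu)\le N$ form a basis of the symmetric polynomials. They have non-negative coefficients (see also \cite{KS}) and satisfy $DP_\mu=\bigl(\sum_{\square\in\mu}c(\square)\bigr)P_\mu$. The Cauchy identity reads
\begin{equation}\label{Cauchy}
\Pi=\prod_{j,k}(1-z_jw_k)^{-\lambda}=\sum_\mu P_\mu(z)Q_\mu(w).
\end{equation}
The Pieri rules are
\[
p_1P_\mu=\sum_{\nu=\mu+\square}\psi_{\nu/\mu}P_\nu,\qquad p_1Q_\mu=\sum_{\nu=\mu+\square}\phi_{\nu/\mu}Q_\nu,
\]
with coefficients independent of the number of variables. The Sekiguchi operator and its eigenvalues are
\begin{equation}\label{Sek}
\begin{gathered}
S(u)=\prod_{j<k}(z_j-z_k)^{-1}\det\bigl[z_j^{N-i}(z_j\partial_j+u-\lambda(i-1))\bigr]_{i,j=1}^N,\\
S(u)P_\mu=\prod_{i=1}^N(\mu_i+u-\lambda(i-1))\,P_\mu.
\end{gathered}
\end{equation}

\subsection{Properties}\label{appA2}

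Let $s=g_0+g_1+g_2$ and $\tau=g_0+g_2$. Sorting \eqref{L} by degree gives
\begin{equation}\label{LAB}
\begin{split}
L={}&\bigl[A_1+(g_0+\tfrac12)B_0\bigr]-(2D+vB_1)-t(2D+v^*B_1)\\
&+t\bigl[A_3+(s+\tfrac32)B_2+u_3u_4p_1\bigr],
\end{split}
\end{equation}
where
\begin{equation}\label{vstar}
v^*=\tau+1+2n=u_1+u_2+u_3+u_4+1-\lambda-v.
\end{equation}

\begin{prop}\label{prop:three}
With $c$ denoting the content of the box that is removed or added,
\begin{align*}
LP_\mu={}&-\sum_{\square\in\mu}\bigl\{2c(\square)+v+t(2c(\square)+v^*)\bigr\}P_\mu\\
&+\sum_{\nu=\mu-\square}(c+u_1)(c+u_2)\phi_{\mu/\nu}P_\nu+t\sum_{\nu=\mu+\square}(c+u_3)(c+u_4)\psi_{\nu/\mu}P_\nu.
\end{align*}
The same formula holds for $Q_\mu$, with $\phi$ and $\psi$ exchanged.
\end{prop}

\begin{proof}
Direct computation gives
\[
[D,p_1]=B_2,\qquad [D,B_2]=A_3+(1-2n)B_2,\qquad [B_0,D]=A_1-nB_0.
\]
Since $u_3+u_4=s+\frac12+2n$, the last bracket in \eqref{LAB} equals
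\[
[D,[D,p_1]]+(u_3+u_4)[D,p_1]+u_3u_4p_1.
\]
Each commutator with $D$ multiplies a Pieri coefficient by $c$. This gives the raising terms.

For the lowering terms we use the kernel identity
\[
B_0^{(z)}\Pi=\bigl(B_2^{(w)}+\lambda Np_1(w)\bigr)\Pi.
\]
It holds for any number of variables $w$, because $(w-zw^2)/(1-zw)=w$. This is where the total mass $u_1=\lambda N$ enters. Comparing coefficients in \eqref{Cauchy} gives
\[
B_0P_\mu=\sum_{\nu=\mu-\square}(c+u_1)\phi_{\mu/\nu}P_\nu.
\]
The first bracket in \eqref{LAB} equals $[B_0,D]+u_2B_0$, which supplies the factor $c+u_2$. The proof for $Q_\mu$ is the same.
\end{proof}

We can now justify the spectral statements used above. Let $g$ be admissible. At $t=0$ the operator $L$ is symmetric, and it is triangular in the Jack basis. It therefore has a complete orthogonal system of polynomial eigenfunctions, with eigenvalues $-\sum_{\square\in\mu}(2c(\square)+v)$. These tend to $-\infty$, so the resolvent is compact.

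Symmetric polynomials are $C^1$-dense in $\cS$, so both spaces give the same form domain. For $-1<t<1$, the Hilbert norm and the form norm are equivalent to those at $t=0$. The form domain is therefore independent of $t$, and the resolvent remains compact.

Multiplication by $\prod_j(1-tz_j)^{(2g_2-1)/4}$ transfers the forms to the Hilbert space at $t=0$ and preserves their common domain. There they depend holomorphically on $t$, so they define a self-adjoint holomorphic family of type (B) with compact resolvent. All eigenvalues of such a family, counted with multiplicity, are represented by real analytic functions on the whole interval \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kato}.

\section{Algebraic form of the Hamiltonian (details)}\label{appB}

We prove \eqref{L} and \eqref{C}. Since $\partial_x^2=4F\partial_z^2+2F'\partial_z$, the derivative terms of $\Psi^{-1}H_N\Psi$ are those stated in \eqref{L}. It remains to compute $(H_N\Psi)/\Psi$.

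With $e_3=-(1+t)/3$, the values of $\wp(x+\omega_\nu)-e_3$ for $\nu=0,1,2,3$ are
\[
\frac1z,\qquad\frac{1-tz}{1-z},\qquad\frac{t(1-z)}{1-tz},\qquad tz.
\]
For $\chi=\sn^{g_0}x\,\cn^{g_1}x\,\dn^{g_2}x$ we have
\[
-\frac{\chi''}{\chi}+\sum_\nu g_\nu(g_\nu-1)\wp(x+\omega_\nu)=\sigma^2+t\tau^2+e_3G+\bigl(g_3(g_3-1)-s(s+1)\bigr)tz.
\]
Indeed, the left side has no poles at $z=0,1,1/t$, and the two coefficients can be read off at $z=0$ and $z=\infty$. This is the one-body contribution.

Next, symmetrize the identity
\[
\wp(x_j-x_k)+\wp(x_j+x_k)=2\wp(x_j+\omega_3)-\partial_{x_j}^2\log(z_j-z_k)
\]
in $j$ and $k$. This gives
\[
\wp(x_j-x_k)+\wp(x_j+x_k)=\frac{2(F(z_j)+F(z_k))}{(z_j-z_k)^2}-2t(z_j+z_k)+\frac43(1+t).
\]
The double poles cancel against the second derivatives of $|z_j-z_k|^\lambda$. Each pair $j<k$ then contributes
\begin{multline*}
2\lambda(\lambda-1)\Bigl[\frac43(1+t)-2t(z_j+z_k)\Bigr]+2\lambda\bigl[2(1+t)-3t(z_j+z_k)\bigr]\\
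+4\lambda\bigl[\sigma+t\tau-ts(z_j+z_k)\bigr].
\end{multline*}
The three terms come from the potential, from $2F'\partial_z$, and from the cross terms with $\chi$.

Each triple $j<k<l$ contributes $-8\lambda^2$ times the second divided difference of $F$, that is,
\[
8\lambda^2\bigl[1+t-t(z_j+z_k+z_l)\bigr].
\]

Adding all contributions, we find that the coefficient of $tp_1$ is
\[
g_3(g_3-1)-(s+2n)(s+2n+1)=-4u_3u_4.
\]
The constant term is
\[
N\Bigl\{(\sigma+n)^2+t(\tau+n)^2+\frac{1+t}3(n^2+2n-G)\Bigr\}.
\]
Since $2(\tau+n)=v+a_1+a_2+a_3$, this is \eqref{C}.

\begin{thebibliography}{99}

\bibitem{I} V.I. Inozemtsev, \emph{Lax representation with spectral parameter on a torus for integrable particle systems}, Lett. Math. Phys. \textbf{17} (1989) 11--17

\bibitem{O} T. Oshima, \emph{Completely integrable systems with a symmetry in coordinates}, Asian J. Math. \textbf{2} (1998) 935--955

\bibitem{R3} S.N.M. Ruijsenaars, \emph{Hilbert--Schmidt operators vs. integrable systems of elliptic Calogero--Moser type III. The Heun case}, SIGMA \textbf{5} (2009) 049

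\bibitem{R1} S.N.M. Ruijsenaars, \emph{Hilbert--Schmidt operators vs. integrable systems of elliptic Calogero--Moser type I. The eigenfunction identities}, Comm. Math. Phys. \textbf{286} (2009) 629--657

\bibitem{LT} E. Langmann and K. Takemura, \emph{Source identity and kernel functions for Inozemtsev-type systems}, arXiv:1202.3544

\bibitem{ACL} P. Argyres, O. Chalykh and Y. L\"u, \emph{Inozemtsev system as Seiberg--Witten integrable system}, arXiv:2101.04505

\bibitem{GGR} D. G\'omez-Ullate, A. Gonz\'alez-L\'opez and M.A. Rodr\'iguez, \emph{Exact solutions of an elliptic Calogero--Sutherland model}, Phys. Lett. B \textbf{511} (2001) 112--118

\bibitem{T1} K. Takemura, \emph{Quasi-exact solvability of Inozemtsev models}, J. Phys. A \textbf{35} (2002) 8867--8881

\bibitem{HL} M. Halln\"as and E. Langmann, \emph{A unified construction of generalised classical polynomials associated with operators of Calogero--Sutherland type}, Constr. Approx. \textbf{31} (2010) 309--342

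\bibitem{M2} I.G. Macdonald, \emph{Hypergeometric functions I}, arXiv:1309.4568

\bibitem{BF} T.H. Baker and P.J. Forrester, \emph{The Calogero--Sutherland model and generalized classical polynomials}, Comm. Math. Phys. \textbf{188} (1997) 175--216

\bibitem{T2} K. Takemura, \emph{Towards finite-gap integration of the Inozemtsev model}, arXiv:math/0703057

\bibitem{Op} E.M. Opdam, \emph{Root systems and hypergeometric functions III}, Compositio Math. \textbf{67} (1988) 21--49

\bibitem{Ra} E.M. Rains, \emph{Elliptic double affine Hecke algebras}, SIGMA \textbf{16} (2020) 111

\bibitem{R4} S.N.M. Ruijsenaars, \emph{Hilbert--Schmidt operators vs. integrable systems of elliptic Calogero--Moser type IV. The relativistic Heun (van Diejen) case}, SIGMA \textbf{11} (2015) 004

\bibitem{M1} I.G. Macdonald, Symmetric Functions and Hall Polynomials, second edition, Oxford University Press (1995)

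\bibitem{KS} F. Knop and S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997) 9--22

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, second edition, Springer (1976)

\end{thebibliography}
\end{document}
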